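\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Frameworks on the cylinder with finite symmetry]{Isostatic and forced symmetric frameworks on the cylinder for all finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bar-joint frameworks whose joints are confined to a circular cylinder and which are invariant under a finite group of its isometries. Nixon, Schulze and Wall described the graphs that have an isostatic symmetric realisation when the group is cyclic. We describe them for every finite group and every action on the graph. For actions that are free on the vertices, we also characterise generic forced symmetric rigidity for every finite group, proving a conjecture of Nixon and Schulze, and generic infinitesimal rigidity for every abelian group.
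\end{abstract}

\maketitle

\section{Introduction}

A \emph{framework} $(G,p)$ on a surface in $\R^3$ consists of a finite simple graph $G=(V,E)$ and a point $p_v$ of the surface for each vertex $v$. Edges are straight bars of fixed length, and one asks whether the vertices can slide on the surface in any way other than by an isometry. For generic frameworks in the plane the answer is given by the edge counts of Pollaczek-Geiringer \cite{PG} and Laman \cite{L}. For the circular cylinder, Nixon, Owen and Power \cite{NOP} proved that a generic framework is \emph{isostatic}, meaning minimally infinitesimally rigid, exactly when its graph is $(2,2)$-tight.

Symmetric frameworks are not generic, and they raise two different questions. In \emph{incidental} symmetric rigidity all motions are allowed. Necessary conditions for symmetric isostatic frameworks in the plane were found in \cite{CFGSW}, and Schulze \cite{S1,S2} proved them sufficient for cyclic groups. Nixon, Schulze and Wall \cite{NSW} treated the cylinder. They characterised isostatic graphs for inversion, half-turn and reflection symmetry, and left open the two non-cyclic groups $C_{2v}$ and $C_{2h}$ that permit isostatic frameworks. They also characterised infinitesimal rigidity for inversion and reflection symmetry, and showed that for the half-turn it cannot be reduced to isostatic subgraphs.

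In \emph{forced} symmetric rigidity only motions that keep the symmetry are allowed. For free actions in the plane, Jord\'an, Kaszanitzky and Tanigawa \cite{JKT} treated cyclic and odd dihedral groups. They showed that for even dihedral groups the natural counts fail, for instance on Bottema's mechanism and certain double cycles. On the cylinder, Nixon and Schulze \cite{NS} settled axial rotations, reflections and inversion. They conjectured that the natural counts also suffice for some other groups, in particular for a half-turn about a line perpendicular to the axis (see also \cite{KNS}).

Our first main result, Theorem~\ref{thm:iso}, characterises symmetric isostatic graphs on the cylinder for every finite group, with no assumption on the action. The conditions of \cite{NSW} are sufficient once the half-turn condition is imposed on all tight subgraphs invariant under the half-turn. Our second, Theorem~\ref{thm:block}, determines the generic matroid of each block of the rigidity matrix that belongs to a one-dimensional representation. It applies to every finite group acting freely on the vertices, and it also allows vertices on the horizontal mirror. We deduce a characterisation of forced symmetric rigidity for all finite groups (Corollary~\ref{cor:forced}). This proves the half-turn conjecture and shows that even double cycles are the only exceptions to the counts. We also deduce a characterisation of infinitesimal rigidity for abelian groups (Corollary~\ref{cor:abelian}).

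The proofs do not use recursive constructions of simple graphs. Each row of the rigidity matrix depends on one number, the slope of the edge. When the slopes are indeterminates the rank is given by matroid union, an idea taken from Whiteley \cite{W}. The new ingredient is a description of the polynomial relations among the true slopes at a vertex of degree at most four (Section~\ref{sec:slopes}). It allows us to pass from indeterminates to true slopes one vertex at a time (Sections~\ref{sec:iso} and~\ref{sec:rigid}).

\section{Rigidity theory}\label{sec:basics}

\subsection{Frameworks on the cylinder}
Let $\Y$ be the cylinder $x^2+y^2=1$. We write $(\theta,z)$ for the point $(\cos\theta,\sin\theta,z)$ and call $z$ its \emph{height}. A \emph{ruling} is a line contained in $\Y$. Give $p_v=(\theta_v,z_v)$ angular velocity $a_v$ and vertical velocity $b_v$. The length of the edge $uv$ is preserved to first order when
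\begin{equation}\label{eq:row}
\sin(\theta_u-\theta_v)(a_u-a_v)+(z_u-z_v)(b_u-b_v)
\end{equation}
vanishes. These linear forms are the rows of the \emph{rigidity matrix}, which is the matrix of \cite{NOP,NSW} with the tangency rows eliminated. Pairs $(a,b)$ of constant functions are \emph{trivial motions}. The framework is \emph{infinitesimally rigid} if the kernel contains only trivial motions, and \emph{isostatic} if in addition the rows are independent. When the \emph{slope}
\[
m_{uv}=\frac{z_u-z_v}{\sin(\theta_u-\theta_v)}
\]
is defined, the row of $uv$ is a non-zero multiple of $(a_u-a_v)+m_{uv}(b_u-b_v)$.

A graph or multigraph is \emph{$(2,2)$-sparse} if each subgraph on $n\geq1$ vertices has at most $2n-2$ edges, and \emph{$(2,2)$-tight} if moreover $|E|=2|V|-2$. Independent rows force sparsity, because every row vanishes on trivial motions.

\subsection{Symmetric frameworks}
Throughout, $\Gamma$ is a finite subgroup of $O(\R^3)$ preserving $\Y$. Its elements act by
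\[
\gamma(\theta,z)=(\chi_1(\gamma)\theta+\psi_\gamma,\ \chi_2(\gamma)z),
\]
where $\chi_1,\chi_2:\Gamma\to\{\pm1\}$ are homomorphisms and $\chi_1\chi_2=\det$. The values $(1,1)$, $(-1,1)$, $(1,-1)$, $(-1,-1)$ of $(\chi_1,\chi_2)$ correspond respectively to \emph{axial rotations} (including $\id$), \emph{vertical reflections} $\sigma$, \emph{improper rotations} and \emph{horizontal half-turns}. The improper rotations with $\psi_\gamma=0$ and $\psi_\gamma=\pi$ are the horizontal reflection $\sigma'$ and the inversion $\varphi$. We write $c_2$ for the axial rotation by $\pi$, whether or not it lies in $\Gamma$.

Let $\Gamma$ act on $G$ by automorphisms. A framework is \emph{symmetric} if $p_{\gamma v}=\gamma p_v$ for all $\gamma$ and $v$, and $G$ is \emph{$\Gamma$-isostatic} if some symmetric framework $(G,p)$ on $\Y$ is isostatic. A vertex is \emph{free} if its stabiliser is trivial and \emph{equatorial} if its stabiliser is $\{\id,\sigma'\}$.

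A symmetric placement has parameters $e^{i\theta_v},z_v$ for each free orbit and $e^{i\theta_v}$ for each equatorial orbit. An orbit with stabiliser $\{\id,\sigma\}$ has the parameter $z_v$ and a choice between the two rulings in the mirror. The placement is \emph{generic} if its parameters are algebraically independent over the field generated by the matrix entries of $\Gamma$. Once the discrete choices are made, generic placements maximise the ranks of all matrices considered below.

A \emph{character} will mean a homomorphism $\rho:\Gamma\to\C^*$. Given $\rho$, put $\alpha=\rho\chi_1$ and $\beta=\rho\chi_2$, and let
\[
U_\rho=\{(a,b)\in\C^V\times\C^V: a_{\gamma v}=\alpha(\gamma)a_v,\ b_{\gamma v}=\beta(\gamma)b_v\text{ for all }\gamma,v\}.
\]
As coordinates on $U_\rho$ we use $a_v,b_v$ for one vertex in each orbit, omitting those forced to vanish. For $e=uv$, let $A_e$ and $B_e$ be the restrictions to $U_\rho$ of $a_u-a_v$ and $b_u-b_v$. On $U_\rho$ the rows \eqref{eq:row} of an edge orbit are proportional. Keeping one for each orbit gives the \emph{orbit matrix} $O_\rho(G,p)$, as in \cite{SW,ST}.

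The rigidity matrix is equivariant for the action $(\gamma a)_{\gamma v}=\chi_1(\gamma)a_v$, $(\gamma b)_{\gamma v}=\chi_2(\gamma)b_v$ and the permutation action on $\C^E$. Hence for abelian $\Gamma$ its rank is the sum of the ranks of the matrices $O_\rho(G,p)$.

We will use Rado's theorem \cite{R}: given finitely many finite sets of vectors, one can choose a vector from each so that the choices are linearly independent if and only if, for every $k$, the union of any $k$ of the sets has rank at least $k$.

\section{Necessary conditions for isostatic frameworks}

For a subgraph $H$, let $v_\gamma(H)$ and $e_\gamma(H)$ count the vertices and edges of $H$ that $\gamma$ maps to themselves. We call $G$ \emph{$\Gamma$-tight} if the following hold.
\begin{enumerate}
\item[(T1)] $G$ is $(2,2)$-tight.
\item[(T2)] $\Gamma$ contains no axial rotation other than $\id$, no element of determinant $-1$ fixes an edge, and if $\varphi\in\Gamma$ then $\varphi$ fixes no vertex.
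\item[(T3)] If $c\in\Gamma$ is a horizontal half-turn, then $e_c(H)+2v_c(H)=2$ for every $c$-invariant $(2,2)$-tight subgraph $H$ of $G$, including $G$ itself.
\end{enumerate}
The next result is the trace calculation of \cite[Section 3]{NSW}, which follows \cite{FG}, applied also to subgraphs.

\begin{prop}\label{prop:nec}
Every $\Gamma$-isostatic graph is $\Gamma$-tight.
\end{prop}

\begin{proof}
Condition (T1) is clear. The rigidity matrix is surjective and equivariant, and $\Gamma$ acts on its kernel by $\chi_1\oplus\chi_2$. Taking traces gives
\[
e_\gamma(G)=(\chi_1(\gamma)+\chi_2(\gamma))(v_\gamma(G)-1).
\]
Neither $\varphi$ nor a non-trivial axial rotation fixes a point of $\Y$. This yields (T2), and (T3) for $H=G$. Any $c$-invariant tight subgraph carries an isostatic $\langle c\rangle$-symmetric subframework, so the same formula applies to it.
\end{proof}

\begin{rem}
It is not enough to impose (T3) on $G$ alone. Let $F$ consist of the edges $uv$, $u'v'$ and all edges between $\{x,x'\}$ and $\{u,v,u',v'\}$, and let $c$ exchange primed and unprimed vertices. Then $F$ is tight and $e_c(F)=v_c(F)=0$. Adding a fixed vertex $o$ adjacent to $x$ and $x'$ gives a tight graph with $e_c+2v_c=2$ which is not $\langle c\rangle$-isostatic. Two copies glued at $o$ and exchanged by $\sigma$ give such an example for $C_{2v}$. In particular, the half-turn theorem of \cite{NSW} should be read with the condition on subgraphs, which is used in its proof.
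\end{rem}

\section{Relations between slopes}\label{sec:slopes}

Fix points $q_i=(\theta_i,z_i)$ of $\Y$. For a variable point $(\theta,z)$ put
\[
l_i=\sin(\theta-\theta_i),\qquad m_i=\frac{z-z_i}{l_i},\qquad s_{ij}=\sin(\theta_i-\theta_j).
\]
The points are \emph{separated} if no two are equal or exchanged by $c_2$. Equivalently, $s_{ij}$ and $z_i-z_j$ never both vanish for $i\neq j$. Three points are \emph{degenerate} if they have the same height or lie in one plane through the axis.

A \emph{relation} is a complex polynomial $P$ such that $P(m_1,m_2,\dots)$ is the zero function. A polynomial is \emph{multi-affine} if it has degree at most one in each variable. It is a \emph{vertex polynomial} if it is multi-affine and $P(t,\dots,t)=0$ for all $t$. The name has the following source. Suppose the rows of a matrix that involve a vertex $v$ have entries $(1,X_i)$ in the columns $a_v,b_v$. Then these columns are proportional when all $X_i$ are equal, so every minor using both vanishes there.

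Put
\[
\Delta=s_{12}X_1X_2+s_{23}X_2X_3+s_{31}X_3X_1.
\]

\begin{lem}\label{lem:three}
For separated points the following hold.
\begin{enumerate}
\item The functions $m_1,m_2$ are algebraically independent.
\item If $q_1,q_2,q_3$ are not degenerate, then no non-zero relation among $m_1,m_2,m_3$ is homogeneous or has degree at most one in $X_3$.
\item If $q_1,q_2,q_3$ are degenerate, then the multi-affine relations are the scalar multiples of one non-zero polynomial, which is $\Delta$ when the heights are equal. It is a vertex polynomial only if the three points are collinear.
\end{enumerate}
\end{lem}

\begin{proof}
Eliminating $z$ from $m_1=t_1$, $m_2=t_2$ gives $t_1l_1-t_2l_2=z_2-z_1$. For $(t_1,t_2)$ in a non-empty open subset of $\R^2$ the sinusoid on the left has amplitude greater than $|z_2-z_1|$, so there are two solutions $\theta$. By separation, a given angle is a solution only for $(t_1,t_2)$ on a line. After discarding finitely many lines, we therefore have two points of $\Y$ at which all $m_i$ are defined and $(m_1,m_2)=(t_1,t_2)$. This proves (1).

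For (2), we first show that a relation of either kind forces $\Delta(m)=0$. Extend $l_i$ to the linear form $y\cos\theta_i-x\sin\theta_i$ on $\R^3$. The determinant of the three linear forms $z-t_il_i$ is $-\Delta(t)$. A relation of degree at most one in $X_3$ makes $m_3$ a rational function of $m_1,m_2$, by (1). For general $(t_1,t_2)$ it then takes the same value $t_3$ at the two points found above. The three planes $z-z_i=t_il_i$ share a line, so $\Delta(t)=0$. Thus $\Delta(m)$ vanishes on an open set, and hence identically. A homogeneous relation extends from $\Y$ to $\R^3$ by scaling $(x,y)$. The Jacobian $\pm\Delta(m)/(l_1l_2l_3)$ of $(m_1,m_2,m_3)$ on $\R^3$ then vanishes, with the same conclusion.

Dividing $\Delta(m)=0$ by $m_1m_2m_3$ gives
\[
\frac{s_{23}l_1}{z-z_1}+\frac{s_{31}l_2}{z-z_2}+\frac{s_{12}l_3}{z-z_3}=0.
\]
If the heights are not all equal, then one of them, say $z_1$, differs from both others, so $s_{23}=0$. Separation gives $z_2\neq z_3$, and so all $s_{ij}$ vanish. In either case the points are degenerate, which proves (2).

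For (3), if the heights are equal then all $s_{ij}\neq0$, and $\Delta$ is a relation because $s_{23}l_1+s_{31}l_2+s_{12}l_3=0$. If the points lie in a plane through the axis then their heights are distinct and $l_i=\varepsilon_il_1$ with $\varepsilon_i=\pm1$. In this case
\[
\varepsilon_1(z_2-z_3)X_1+\varepsilon_2(z_3-z_1)X_2+\varepsilon_3(z_1-z_2)X_3
\]
is a relation. Each of these polynomials is irreducible, so by (1) it generates the ideal of relations. Each involves all three variables, so its multi-affine multiples are scalar multiples. Its value at $(1,1,1)$ is, up to sign, twice the area of the triangle $q_1q_2q_3$.
\end{proof}

The next lemma deals with an edge from a vertex to one of its own images.

\begin{lem}\label{lem:loop}
Let $m_0=z/h(\theta)$, where $h=\kappa$ or $h=\kappa\sin(2\theta-\psi)$ with $\kappa\in\C^*$. Then $m_0,m_1$ are algebraically independent. If $q_1,q_2$ are separated, then no non-zero vertex polynomial is a relation among $m_0,m_1,m_2$.
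\end{lem}

\begin{proof}
The Jacobian of $(m_0,m_1)$ vanishes identically only if $zh'/h=(z-z_1)\cot(\theta-\theta_1)$, which fails for both forms of $h$.

Replacing $\theta$ by $\theta+\pi$ fixes $m_0$ and negates $m_1,m_2$. So the parts of a relation of even and odd degree in $(X_1,X_2)$ are relations. The functions $1$, $m_0$, $m_1m_2$, $m_0m_1m_2$ have different degrees in $z$, so a multi-affine relation has no even part. A vertex polynomial with no even part has the form $(X_1-X_2)(\lambda+\mu X_0)$, and this is a relation only if it is zero.
\end{proof}

For four points, let $\Theta$ be the determinant with rows $(X_i\cos\theta_i,\,X_i\sin\theta_i,\,1,\,z_i)$. It is a homogeneous quadratic relation, since at $X_i=m_i$ each row is orthogonal to $(\sin\theta,-\cos\theta,-z,1)$. Moreover $\Theta(1,1,1,1)=0$ exactly when the points are coplanar.

\begin{lem}\label{lem:four}
Let $q_1,\dots,q_4$ be separated positions of free vertices in a generic symmetric placement, not all of the same height. Suppose that a non-zero vertex polynomial $P$ is a relation. Then no three of the points are degenerate, $P$ is irreducible, and $\Theta$ is a scalar multiple of $P$. In particular the points are coplanar.
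\end{lem}

\begin{proof}
Free vertices in one plane through the axis belong to one orbit, and so take at most two heights. Such a plane therefore contains at most two of the points.

Suppose $z_1=z_2=z_3$. By Lemma~\ref{lem:three}, $m_3\in\C(m_1,m_2)$ and $m_4\notin\C(m_1,m_2)$. So both coefficients of $P$ as a polynomial in $X_4$ are relations, and $P=(\lambda+\mu X_4)\Delta$. This is not a vertex polynomial. Hence no three points are degenerate. Comparing poles in $\theta$ also shows that there is no non-zero homogeneous linear relation.

Write $P=P_1+P_2+P_3$ as a sum of homogeneous parts. Each is a vertex polynomial, and the parts of degree $0$ and $4$ vanish for this reason. The substitution $\theta\mapsto\theta+\pi$ shows that $P_2$ and $P_1+P_3$ are relations. Let $P_3=\sum_i\lambda_i\prod_{j\neq i}X_j$. Multiply $P_1(m)+P_3(m)=0$ by $l_1l_2l_3l_4$ and take the coefficients of $z^3$ and $z^2$. Together with $P_3(1,1,1,1)=0$ this gives
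\begin{equation}\label{eq:odd}
\sum\lambda_i=0,\qquad \sum\lambda_il_i=0,\qquad\sum\lambda_iz_il_i=0.
\end{equation}
We claim that $\lambda=0$. The first two equations say that $\lambda$ is an affine dependence among the points $(\cos\theta_i,\sin\theta_i)$ of the circle.

Suppose two angles coincide, say $\theta_1=\theta_2$. Three distinct points of a circle are affinely independent, so $\lambda_2=-\lambda_1$ and $\lambda_4=-\lambda_3$, with $\lambda_3=0$ unless $\theta_3=\theta_4$. The third equation becomes $\lambda_1(z_1-z_2)l_1+\lambda_3(z_3-z_4)l_3=0$. As $l_1,l_3$ are not proportional, separation gives $\lambda=0$.

Now suppose the angles are distinct and $\lambda\neq0$. Then every $\lambda_i$ is non-zero, and $\lambda$ is determined up to scale by the angles. By genericity of the heights, the third sum in \eqref{eq:odd} vanishes separately over each vertex orbit. So no point is alone in its orbit. If all four lie in one orbit, we may assume $z_1=z_2=-z_3=-z_4$. Then $\lambda_1l_1+\lambda_2l_2=0$, contrary to separation. Otherwise the orbits split the indices as, say, $\{1,2\}$ and $\{3,4\}$. Then $l_2=-l_1$ and $l_4=-l_3$, and separation gives $z_2=-z_1$. The second and third equations now give $\lambda_1=\lambda_2$ and $\lambda_1=-\lambda_2$, a contradiction.

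Thus $P_3=0$, hence $P_1=0$, and $P=P_2$. Since there are no linear relations, every non-zero homogeneous quadratic relation is irreducible. By Lemma~\ref{lem:three}(2) it involves $X_4$. If $\Theta$ were not a multiple of $P$, their resultant in $X_4$ would be a non-zero homogeneous relation among $m_1,m_2,m_3$, contradicting the same lemma.
\end{proof}

\begin{lem}\label{lem:chords}
Let $\gamma,\gamma'\in\Gamma\setminus\{\id\}$. If $q,\gamma q,q',\gamma'q'$ are coplanar for all $q,q'\in\Y$, then $\gamma=\gamma'$, and this element is a reflection or $\varphi$.
\end{lem}

\begin{proof}
We have $\det[\gamma q-q,\gamma'q'-q',q'-q]=0$. Take the part that is even in $q$ and use homogeneity. This gives $\det[q,\gamma q,n]=0$ for all $q\in\R^3$ and all $n\neq0$ in the image of $\gamma'-\id$. If $\Pi$ is the orthogonal projection onto $n^\perp$, the rank two maps $\Pi\gamma$ and $\Pi$ are pointwise parallel, hence proportional. So $\gamma$ preserves the line $\R n$ and acts as $\pm1$ on $n^\perp$. If $\gamma\neq\varphi$ this determines the line, so $\gamma'-\id$ has rank one and $\gamma'$ is the reflection in $n^\perp$. Exchanging the roles of $\gamma$ and $\gamma'$, we see that either both are $\varphi$ or both are this reflection.
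\end{proof}

\section{Symmetric isostatic graphs}\label{sec:iso}

In this section $\Gamma$ contains no non-trivial axial rotation. Then $(\chi_1,\chi_2)$ is injective, so $\Gamma$ has order at most two or is one of
\begin{equation}\label{eq:klein}
C_{2v}=\{\id,\sigma,\sigma',c\},\qquad C_{2h}=\{\id,\sigma,\varphi,c\}.
\end{equation}
Here and below $c$ denotes the unique horizontal half-turn in $\Gamma$, if there is one.

\subsection{Indeterminate slopes}
We work with multigraphs, as Clinch and Kitson \cite{CK} did for the $\ell^\infty$ plane. A \emph{$\Gamma$-multigraph} is a multigraph $H$ with an action of $\Gamma$ that is free on edges and satisfies the following. If $c\in\Gamma$, there is a distinguished vertex $o$ fixed by all of $\Gamma$. Every other vertex is free or has stabiliser generated by a reflection.

Choose an indeterminate slope for one edge in each orbit and extend by $X_{\gamma e}=\det(\gamma)X_e$, the rule obeyed by true slopes. Let $S(H)$ be the matrix with a row $(a_u-a_v)+X_e(b_u-b_v)$ for each edge $e=uv$. Call $H$ \emph{admissible} if these rows are independent. As in Section~\ref{sec:basics}, $S(H)$ splits into blocks $S_\rho(H)$, one for each character, with a row $A_e+X_eB_e$ for each edge orbit.

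\begin{lem}\label{lem:count}
Let $H$ be a $(2,2)$-sparse $\Gamma$-multigraph. If $c\in\Gamma$, suppose that every $c$-invariant $(2,2)$-tight subgraph contains $o$. Then $H$ is admissible.
\end{lem}

\begin{proof}
Fix $\rho$. It suffices to choose $A_e$ or $B_e$ for each edge orbit so that the choices are independent, since the corresponding monomial then appears in a maximal minor of $S_\rho(H)$. By Rado's theorem we must show that $\{A_e,B_e:e\in F\}$ has rank at least $|F|/|\Gamma|$ for each invariant edge set $F$.

Both quantities are additive over orbits of components of $F$. Let $K$ be a component and $\Lambda$ its stabiliser. The orbit of $K$ contributes to the rank the sum of the multiplicities of $\alpha|_\Lambda$ and $\beta|_\Lambda$ in $\C^{V(K)}$ modulo constants. So its contribution to the rank, minus its number of edge orbits, is the integer
\[
\frac1{|\Lambda|}\Big(\sum_{\gamma\in\Lambda}\rho(\gamma)\big(\chi_1(\gamma)+\chi_2(\gamma)\big)\big(v_\gamma(K)-1\big)-|E(K)|\Big).
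\]
Put $d=2|V(K)|-2-|E(K)|\geq0$. If $c\notin\Lambda$ this integer is $d/|\Lambda|$. Otherwise it is $\big(d\pm(2-2v_c(K))\big)/|\Lambda|$ with $|\Lambda|\geq2$ and $v_c(K)\leq1$. Being an integer, it can be negative only if $d=0$ and $v_c(K)=0$, which is excluded.
\end{proof}

\subsection{Reduction operations}
Let $v$ be a free vertex of degree three, with edges $vw_1,vw_2,vw_3$ and no $w_i$ in $\Gamma v$. Form $H_{ij}$ by deleting $\Gamma v$ and adding a new edge joining $\gamma w_i$ to $\gamma w_j$ for each $\gamma\in\Gamma$. If $w_i=w_j$ the new rows are zero, and $H_{ij}$ is not admissible.

\begin{lem}\label{lem:split}
If $H$ is admissible, then so is one of $H_{12},H_{13},H_{23}$.
\end{lem}

\begin{proof}
Fix $\rho$ and let $L$ be the row space of $S_\rho(H-\Gamma v)$. The rows of $S_\rho(H_{ij})$ are dependent exactly when $a_{w_i}-a_{w_j}$ and $b_{w_i}-b_{w_j}$ both lie in $L$. In that case say that $\rho$ \emph{blocks} $ij$. If $\rho$ blocked two pairs, then modulo $L$ the three rows at $v$ would lie in the span of $a_v-a_{w_1}$ and $b_v-b_{w_1}$. This contradicts admissibility, so each character blocks at most one pair.

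Replacing $\rho$ by $\rho\det$ exchanges $\alpha$ and $\beta$. Up to scaling rows, this exchanges the $a$- and $b$-columns and inverts the indeterminates. Hence $\rho$ and $\rho\det$ block the same pairs. There are at most two classes $\{\rho,\rho\det\}$, so some pair is not blocked.
\end{proof}

To return to the cylinder, label each edge orbit of $H$ as consisting of \emph{bars}, \emph{half-bars} or \emph{auxiliary edges}. The bars must form a simple graph. Each half-bar must join $o$ to a free vertex, and no two may be parallel. If $o$ is present, it is either \emph{real}, in which case it meets no half-bar and is placed at a point of $\Y$ fixed by $\Gamma$, or \emph{virtual}, in which case it meets no bar and is not placed.

Given a symmetric placement $p$, let $S(H,p)$ be obtained from $S(H)$ by giving each bar its true slope and each half-bar $vo$ the slope of the segment from $p_v$ to $cp_v$. Auxiliary edges keep their indeterminates.

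\begin{prop}\label{prop:realise}
If $H$ is admissible and labelled as above, there is a generic symmetric placement $p$ such that $S(H,p)$ has independent rows and
\begin{itemize}
\item[$(*)$] adjacent placed vertices that are both fixed by $\sigma$ lie on different rulings.
\end{itemize}
\end{prop}

\begin{proof}
We begin with three properties of generic placements, valid for any choice of rulings.

First, bars have finite non-zero slopes. Indeed, the bars form a simple graph with a free action on its edges, so the ends of a bar lie in different orbits and no reflection fixes both. Thus at least one end has its angle as a parameter, and at least one has its height as a parameter.

Second, distinct placed vertices are separated. This is clear for different orbits. If $\gamma p_w\in\{p_w,c_2p_w\}$ with $w\neq o$, then by genericity $\gamma$ or $c_2\gamma$ fixes every position available to $w$. That isometry is $\id$ or the reflection stabilising $w$. Since $c_2\notin\Gamma$, it follows that $\gamma w=w$.

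Third, three placed vertices are collinear only if they lie on one ruling and are all fixed by $\sigma$. For if the angle of $w$ is a parameter, the only other vertex that can lie on its ruling is $\sigma'w$.

By the second property and Lemmas~\ref{lem:three}(1) and~\ref{lem:loop}, the slopes of any two bars or half-bars at a free vertex are algebraically independent functions of its position.

We now use induction on the number of vertices. There is nothing to prove if $H$ has no vertex other than $o$. Otherwise some $v\neq o$ has degree at most three. This follows from sparsity of $H$ if $o$ is absent or not isolated, and from sparsity of $H-o$ if $o$ is isolated.

\emph{Case 1: $v$ is fixed by a reflection $\tau$.} Then $v$ is isolated or meets exactly two edges $e,\tau e$, whose other ends lie outside $\Gamma v$. Place $H-\Gamma v$ by induction and place $v$ generically on the mirror. If $\tau=\sigma$ and the other end of $e$ is a placed vertex fixed by $\sigma$, use the ruling not containing that vertex. The two slopes at $v$ are opposite and non-zero, so the new rows are independent on the new columns.

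\emph{Case 2: $v$ is free and meets at most two edge orbits.} Place $H-\Gamma v$ by induction and $v$ generically. Again the new rows are independent on the new columns. If no edge lies within $\Gamma v$, this holds because the slopes at $v$ are distinct. Otherwise $v$ is joined to some $\gamma v$ by two auxiliary edges with slopes $X$ and $\det(\gamma)X$. Admissibility forces $\det\gamma=-1$, so their rows span $a_v-a_{\gamma v}$ and $b_v-b_{\gamma v}$. A third edge at $v$ and its image contribute $a_v+mb_v$ and $a_{\gamma v}-mb_{\gamma v}$ with $m\neq0$. These four forms are independent.

\emph{Case 3: $v$ is free and meets three edge orbits.} An edge orbit within $\Gamma v$ would contribute two to the degree, so Lemma~\ref{lem:split} applies. Say $H_{12}$ is admissible. Label its new edges auxiliary and place it by induction. Now give the edges $vw_i$ indeterminate slopes $X_i$. When $X_1=X_2\neq X_3$, subtracting the row of $vw_2$ from that of $vw_1$ recovers the row of $w_1w_2$, and the rows of $vw_2,vw_3$ are independent on the columns of $v$. The same holds throughout the orbit. Hence each block has a maximal minor $P_\rho(X_1,X_2,X_3)\neq0$. The columns $a_v,b_v$ are independent, so we may choose the minor to contain both. After giving the auxiliary slopes of $H-\Gamma v$ general values, $P_\rho$ is a non-zero vertex polynomial.

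We claim that $P_\rho$ stays non-zero when the slopes of the bars and half-bars at $v$ are substituted as functions of $p_v$. If there are at most two of these, they are algebraically independent. If there is one half-bar and two bars, we use Lemma~\ref{lem:loop}. If there are three bars, then $(*)$ for the edge $w_1w_2$ shows that $w_1,w_2,w_3$ are not collinear, and we use parts (2) and (3) of Lemma~\ref{lem:three}. A generic $p_v$ therefore works for all $\rho$ at once.

In each case $(*)$ is preserved.
\end{proof}

\begin{rem}
The choice of rulings matters. If the three vertices on one side of $K_{3,4}$ all lie on the ruling $\theta=0$, then $a_v=z_v$, $b_v=-\sin\theta_v$ is a non-trivial infinitesimal motion.
\end{rem}

\subsection{Combinatorial characterisation}

\begin{thm}\label{thm:iso}
Let $\Gamma$ be any finite symmetry group of $\Y$, acting on a simple graph $G$. Then $G$ is $\Gamma$-isostatic if and only if it is $\Gamma$-tight. In that case the isostatic placement can be chosen injective.
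\end{thm}

\begin{proof}
Necessity is Proposition~\ref{prop:nec}. Let $G$ be $\Gamma$-tight. Since $|E|=2|V|-2$, it suffices to find a symmetric placement with independent rows. Those given by Proposition~\ref{prop:realise} are injective, as its proof shows.

If $\Gamma$ has no horizontal half-turn, then $G$ is a $\Gamma$-multigraph. Apply Lemma~\ref{lem:count} and Proposition~\ref{prop:realise} with every edge a bar.

Suppose $v_c(G)=1$ and $e_c(G)=0$. The vertex $o$ fixed by $c$ is fixed by the whole abelian group $\Gamma$. So $\varphi\notin\Gamma$, and $\Gamma$ fixes the points where the axis of $c$ meets $\Y$. By (T3) the same argument applies, with $o$ real.

Finally suppose $v_c(G)=0$ and $e_c(G)=2$. The ends of the two fixed edges are free, since a reflection fixing $v$ also fixes $cv$ and hence the edge between them. Form $H$ by adding a virtual vertex $o$ and replacing each fixed edge $v(cv)$ by half-bars $vo$ and $(cv)o$. All other edges are bars. A non-empty set $W\subseteq V$ together with $o$ spans at most two more edges in $H$ than $W$ spans in $G$, so $H$ is $(2,2)$-sparse. A $c$-invariant tight subgraph avoiding $o$ would violate (T3). So $H$ is admissible, and $S(H,p)$ has independent rows for some $p$. The row of $v(cv)$ in the rigidity matrix is a non-zero multiple of the difference of the rows of its two half-bars. Hence $(G,p)$ is isostatic.
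\end{proof}

\section{Symmetric rigid graphs}\label{sec:rigid}

Now $\Gamma$ is any finite symmetry group of $\Y$. We assume throughout this section that \emph{every vertex of $G$ is free or equatorial}. For the groups $C_n$, $S_{2n}$ and $C_{nh}$ about the axis of $\Y$, this holds for every graph that has a symmetric placement. Fix a generic symmetric placement $p$ and a character $\rho$. A free orbit gives two coordinates of $U_\rho$ and an equatorial orbit gives one.

\subsection{Sparsity counts and obstructions}
Call an edge \emph{sloped} if both coefficients in \eqref{eq:row} are non-zero. An edge between different orbits is sloped unless both ends are equatorial. An edge $v(gv)$ is sloped exactly when $v$ is free, $\chi_2(g)=-1$ and $g\notin\{\sigma',\varphi\}$.

If $c_2\in\Gamma$, two sloped edge orbits are \emph{twins} if they have representatives $uw$ and $u(c_2w)$ with $u,w$ in different orbits. These representatives have opposite slopes.

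We attach linear forms on $U_\rho$ to each invariant subgraph $H$. An edge orbit contributes $A_e$ if the first coefficient in \eqref{eq:row} is non-zero, and $B_e$ if the second is non-zero. There is one exception. If $\rho(c_2)=-1$, a pair of twins lying in $H$ contributes instead the two forms
\begin{equation}\label{eq:twin}
a_u-tb_w,\qquad a_w-tb_u,
\end{equation}
with a new indeterminate $t$ for each pair. Let $r_\rho(H)$ be the rank of all these forms. We call $G$ \emph{$\rho$-sparse} if
\[
|E(H)/\Gamma|\leq r_\rho(H)\quad\text{for every invariant subgraph }H.
\]

This is a combinatorial count, since each form has at most two terms. Take the coordinates of $U_\rho$ as vertices. Regard a multiple of $x-\lambda y$ as an edge from $x$ to $y$ with gain $\lambda$, and a form with one term as a half-edge. Solving the equations along spanning trees shows that $\dim U_\rho-r_\rho(H)$ is the number of components that have no half-edge and in which every cycle has gain $1$. Thus $r_\rho$ is the rank in a frame matroid \cite{Z}.

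The \emph{formal matrix} $M$ is obtained from $O_\rho(G,p)$ by replacing the row of each sloped orbit by $A_e+X_eB_e$ and scaling each other row to $A_e$, $B_e$ or $0$. The $X_e$ are independent indeterminates, except that twins have opposite ones. Changing a representative only scales its row and possibly changes the sign of its variable. So when we study a vertex $v$, we may take all representatives of edge orbits at $v$ to contain $v$.

\begin{lem}\label{lem:formal}
The rows of $M$ are independent if and only if $G$ is $\rho$-sparse.
\end{lem}

\begin{proof}
The rows of a pair of twins span the forms \eqref{eq:twin}, with $t=X_e$, if $\rho(c_2)=-1$. They span $A_e,B_e$ if $\rho(c_2)=1$. Necessity follows. For sufficiency, apply Rado's theorem as in Lemma~\ref{lem:count}, with two singleton sets for each pair of twins and the set of contributed forms for each other orbit. For subfamilies containing all these singletons, Rado's condition follows from sparsity. Removing a singleton lowers the rank by at most one, so the condition holds for all subfamilies.
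\end{proof}

There are two further obstructions. First let $v(gv)$ and $v(g'v)$ be sloped edges in different orbits, where $g,g'$ are improper rotations. The first has row $-\sin\psi_g\,(1-\rho(g))a_v+2z_v(1+\rho(g))b_v$. So their rows are dependent exactly when
\[
\sin\psi_g\,(1-\rho(g))(1+\rho(g'))=\sin\psi_{g'}\,(1-\rho(g'))(1+\rho(g)).
\]
We then call the two orbits a \emph{singular pair of loops}.

Next let $\tau\in\Gamma$ be a reflection or $\varphi$, and let $g\in\Gamma$ have determinant $1$ and commute with $\tau$. Let $v_0,\dots,v_{k-1}$, $k\geq2$, be free vertices in different orbits and put $v_k=gv_0$. If
\[
v_{i-1}v_i,\qquad v_{i-1}(\tau v_i)\qquad(1\leq i\leq k)
\]
are edges in $2k$ different orbits, these orbits form a \emph{chain} of length $k$. The chain is \emph{singular} if $\rho(g)=(-\rho(\tau))^k$.

\begin{lem}\label{lem:chain}
The rows of a singular chain in $O_\rho(G,p)$ are dependent. Those of a non-singular chain are independent if its rows in $M$ are independent.
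\end{lem}

\begin{proof}
Since $\alpha(\tau)=-\beta(\tau)$, exactly one of the functions $a,b$ changes sign under $\tau$. Call it $x$. Put $\xi_v=f(p_v)x_v$, where $f=1/z$ if $\tau=\sigma'$, $f=z$ if $\tau=\varphi$, and $f=\cot\theta$ if $\tau$ is a vertical reflection, with $\theta$ measured from its mirror.

The other function enters the rows of $uv$ and $u(\tau v)$ only through the difference of its values at $u$ and $v$. Eliminating this difference leaves a non-zero multiple of
\[
z_vx_u+\rho(\tau)z_ux_v,\qquad z_ux_u+\rho(\tau)z_vx_v,\qquad x_u\cot\theta_u+\rho(\tau)x_v\cot\theta_v
\]
in the three cases respectively. So the row space of the chain contains the forms $\xi_{v_i}+\rho(\tau)\xi_{v_{i-1}}$. As $g$ has determinant $1$ and commutes with $\tau$, we have $\chi_1(g)=\chi_2(g)$ and $f\circ g=\chi_1(g)f$. Hence $\xi_{v_k}=\rho(g)\xi_{v_0}$, and these $k$ forms are dependent exactly when the chain is singular.

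If the chain is not singular, a vector killed by its rows has $x=0$ on the chain. Each row then forces $A_e=B_e=0$, so the vector is also killed by the formal rows. The second statement follows.
\end{proof}

\subsection{Reduction operations}
Let $Q$ be the quotient multigraph formed by the vertex orbits and the sloped edge orbits. Loops count twice towards degrees. For an induced subgraph $K$ of $Q$, let $M[K]$ be obtained from $M$ by substituting the true slopes for the edges of $K$. Then $M[Q]$ is $O_\rho(G,p)$ up to scaling rows.

A vertex of $K$ is \emph{removable} if it has degree at most two, or if it is free, has degree three, and has an edge that does not lead to an equatorial vertex. We call $K$ \emph{reduced} if it has no removable vertex.

\begin{lem}\label{lem:remove}
If $v$ is removable in $K$ and $M[K-v]$ has independent rows, then so has $M[K]$.
\end{lem}

\begin{proof}
Take a non-zero maximal minor of $M[K-v]$ and give general values to all variables except those of the edges of $K$ at $v$. This gives a polynomial $P\neq0$ whose coefficients do not depend on $p_v$. We must show that it is not a relation among the slopes at $v$. If there is at most one variable this is clear, since each slope depends on $p_v$.

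Let $v$ be equatorial, with edges $vw_1,vw_2$ in different orbits that are not twins. Then $w_2\notin\{w_1,\sigma'w_1,c_2w_1,\varphi w_1\}$, so $l_1,l_2$ are not proportional. Thus $1,l_1,l_2,l_1l_2$ are linearly independent. Since $m_i=-z_i/l_i$, there is no multi-affine relation.

Let $v$ be free. If there are two variables, Lemmas~\ref{lem:three}(1) and~\ref{lem:loop} apply. Otherwise $v$ has three separated neighbours and $P$ is multi-affine. By genericity the neighbours do not lie in one plane through the axis. So by Lemma~\ref{lem:three} we are done unless they have the same height and $P$ is a multiple of $\Delta$. In that case they are $g_1w,g_2w,g_3w$, with $w$ free and $\chi_2(g_i)=1$. By Laplace expansion, $P$ lies in the span $L$ of the $3\times3$ minors of the matrix with rows
\begin{equation}\label{eq:bundle}
(1,\ \alpha(g_i),\ X_i,\ \beta(g_i)X_i).
\end{equation}
If the $\chi_1(g_i)$ are all equal, this matrix has rank at most two when $X_1=X_2=X_3$. Then $L$ consists of vertex polynomials, so $\Delta\notin L$. Otherwise say $\chi_1(g_1)=\chi_1(g_2)\neq\chi_1(g_3)$. Then $s_{12}$ is a non-zero constant, while $s_{23},s_{31}$ are non-proportional sinusoids in $2\theta_w$. The coefficients of $\Delta$ are therefore linearly independent functions of $\theta_w$. The quadratic part of $L$ has dimension at most two and does not depend on $p$. So again $\Delta\notin L$, by genericity.
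\end{proof}

\begin{lem}\label{lem:core}
Suppose $M$ has independent rows, and let $K$ be a non-empty connected reduced induced subgraph of $Q$. Then the rows and columns belonging to $K$ form a square matrix. If this matrix is singular at $p$, then $K$ is a singular pair of loops or a singular chain.
\end{lem}

\begin{proof}
Let each edge of $K$ between a free and an equatorial vertex give charge $2/3$ to the former and $1/3$ to the latter. Let every other edge give $1/2$ to each end. As $K$ is reduced, each free vertex receives at least $2$ and each equatorial vertex at least $1$. These are their numbers of columns, so independence forces equality at every vertex. Thus the matrix is square. Moreover, each free vertex either has degree four and no equatorial neighbour, or has degree three and only equatorial neighbours.

The same equalities hold in any reduced subgraph. As $K$ is connected, none of its proper non-empty induced subgraphs is reduced. So Lemma~\ref{lem:remove} shows that $M[K-v]$ has independent rows for every vertex $v$ of $K$. The determinant of our square matrix in $M[K-v]$ is then a non-zero polynomial $P_v$ in the variables at $v$. Suppose the matrix is singular at $p$. By genericity, every $P_v$ is a relation. If $v$ is free and meets no loops or twins, then $P_v$ is a vertex polynomial.

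\emph{Case 1: $K$ has an equatorial vertex.} Then some free vertex has three equatorial neighbours, and these are not collinear. This contradicts Lemma~\ref{lem:three}: use part (1) if two of its edges are twins, and part (3) otherwise. From now on $K$ is $4$-regular and its vertices are free.

\emph{Case 2: $K$ has a loop $v(gv)$.} Its formal row is $(1-\alpha(g))a_v+(1-\beta(g))X_0b_v$. If either constant vanishes, then $P_v$ is $1$ or $X_0$ times a polynomial in the remaining variables. There are at most two of these and their slopes are algebraically independent, a contradiction. So we can rescale the row and variable of each loop at $v$ to obtain $a_v+X_0b_v$. The rescaled slope has the form $z/h(\theta)$ of Lemma~\ref{lem:loop}. That lemma gives a contradiction unless $v$ has a second loop, in which case the two loops must have the same function $h$. For a horizontal half-turn $g$ we have $h=\frac12\sin(2\theta-\psi_g)$, which determines $g$. So both loops come from improper rotations, and they form a singular pair. From now on $K$ has no loops.

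\emph{Case 3: the four neighbours of some $v$ have the same height.} They are $g_iw$ with $\chi_2(g_i)=1$, and $P_v$ is, up to sign, the determinant with rows \eqref{eq:bundle}. Inverting the variables gives the quadratic form
\[
N(Y)=\det\big(Y_i,\ \alpha(g_i)Y_i,\ 1,\ \beta(g_i)\big)_{i=1}^4.
\]
It is non-zero, even after putting $Y_j=-Y_i$ for twins, but $N(l_1,\dots,l_4)$ vanishes identically in $\theta_v,\theta_w$. Divide the indices into classes according to $\chi_1(g_i)$. The $l_i$ in one class depend only on $\theta_v-\theta_w$, and those in the other only on $\theta_v+\theta_w$. Twins lie in the same class, and $\alpha(g_i)/\beta(g_i)$ is constant on each class.

Suppose both classes have size two. For a class $\{i,j\}$ the functions $1,l_i,l_j,l_il_j$ are linearly independent, unless $i,j$ are twins, when $1,l_i,l_i^2$ are. So $N(l)\neq0$, a contradiction.

Suppose the classes are $\{1,2,3\}$ and $\{4\}$. Write $N=N_2+Y_4N_1$, so that $N_1(l)=N_2(l)=0$. The first three rows are dependent when $Y_1=Y_2=Y_3$, so the coefficients of each $N_j$ sum to zero. Those of $N_1$ then give an affine dependence among three distinct points of a circle, and $N_1=0$. Those of $N_2$ satisfy $\sum\lambda_i/l_i=0$. Comparing poles, they vanish except possibly for a pair of twins, where they are equal. As their sum is zero, $N_2=0$, a contradiction.

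Suppose there is one class. Then $N$ is a linear combination of $(Y_1-Y_2)(Y_3-Y_4)$ and $(Y_1-Y_3)(Y_2-Y_4)$. The linear form $l_1-l_2$ in $(\cos\theta,\sin\theta)$ is proportional to neither $l_1-l_3$ nor $l_2-l_4$, since no three points of a circle are collinear. So the two products are linearly independent at $Y=l$, again a contradiction.

\emph{Case 4: none of the above holds.} If some $v$ meets twins, omit one twin from each pair. This leaves two separated neighbours, or three that are separated and not degenerate. In the latter case $P_v$ has degree at most one in the variable of an edge without a twin. Both contradict Lemma~\ref{lem:three}. So Lemma~\ref{lem:four} applies at every vertex: its four neighbours are coplanar and no three are degenerate. In particular no three are collinear, so by genericity none is alone in its orbit.

Suppose $K$ has at least three vertices. Then it is a cycle with every edge doubled. By Lemma~\ref{lem:chords}, each vertex $u$ of its preimage in $G$ has neighbours $w,\tau_uw,w',\tau_uw'$, where $\tau_u$ is a reflection or $\varphi$. Since $w$ is adjacent to $u$ and $\tau_uu$, we have $\tau_w=\tau_u$. Lift the cycle to a path $v_0,\dots,v_k=gv_0$, along which $\tau_u$ has a constant value $\tau$. Then $\tau=\tau_{gv_0}=g\tau g^{-1}$. Replacing $g$ by $\tau g$ if necessary, we have $\det g=1$, so $K$ is a chain.

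Suppose $K$ has two vertices. The neighbours of $v$ are at $q_1$, $q_2=\gamma q_1$, $q_3$ and $q_4=\gamma'q_3$, with $z_1=z_2=-z_3=-z_4$. The horizontal chords $q_1q_2$ and $q_3q_4$ are coplanar, hence parallel. The direction of $q_1q_2$ is independent of $p$ if $\gamma$ is a vertical reflection, and varies with $p$ if $\gamma$ is an axial rotation. So $\gamma,\gamma'$ are both axial rotations or are the same vertical reflection.

Assume they are rotations. The coefficient of $X_1X_2$ in $\Theta$ is $\pm s_{12}(z_3-z_4)=0$. Those of $X_1X_3$ and $X_1X_4$ are $\pm2z_1s_{13}$ and $\pm2z_1s_{14}$, which are not both zero. By Lemma~\ref{lem:four}, $P_v$ is irreducible and has no term $X_1X_2$. By \eqref{eq:bundle} the coefficient of this term is a non-zero multiple of $(1-\rho(\gamma))(1-\rho(\gamma'))$. So $\rho(\gamma)=1$ or $\rho(\gamma')=1$. But then \eqref{eq:bundle} shows that $X_1-X_2$ or $X_3-X_4$ divides $P_v$, a contradiction.

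Hence the neighbours of $v$ are $w,\tau w,gw,\tau gw$, where $\tau$ is a vertical reflection and $g$ may be taken to be a horizontal half-turn. The neighbours of $w$ are $v,\tau v,gv,g\tau v$. The same argument at $w$ gives $g\tau g^{-1}=\tau$, so $K$ is a chain of length two.

In both situations the chain is singular, by Lemma~\ref{lem:chain}.
\end{proof}

\subsection{Combinatorial characterisation}

\begin{thm}\label{thm:block}
Let $\Gamma$ be any finite symmetry group of $\Y$, and let $(G,p)$ be a generic symmetric framework in which every vertex is free or equatorial. For any character $\rho$, the rows of $O_\rho(G,p)$ are independent if and only if $G$ is $\rho$-sparse and contains no singular chain and no singular pair of loops.
\end{thm}

\begin{proof}
Necessity follows from Lemmas~\ref{lem:formal} and~\ref{lem:chain} and the definition of a singular pair of loops. Conversely, $M$ has independent rows by Lemma~\ref{lem:formal}. Delete removable vertices from $Q$ until a reduced, possibly empty, graph $K$ remains. By Lemma~\ref{lem:core}, applied to each component, the rows of $K$ span all the coordinates on $K$, both in $M$ and in $M[K]$. The other rows of these two matrices agree. So $M[K]$ has independent rows, and by Lemma~\ref{lem:remove} so has $M[Q]$.
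\end{proof}

A symmetric framework is \emph{forced symmetric rigid} if the kernel of $O_1(G,p)$ contains only trivial motions, and \emph{forced symmetric isostatic} if also the rows of $O_1(G,p)$ are independent. For $\Lambda\leq\Gamma$, let $\nu(\Lambda)$ be the number of $j\in\{1,2\}$ for which $\chi_j$ is trivial on $\Lambda$. For a connected edge set $F$ of $G/\Gamma$, let $\langle F\rangle$ be its gain group, that is, the stabiliser of a component of its preimage in $G$.

\begin{cor}\label{cor:forced}
Let $\Gamma$ be any finite symmetry group of $\Y$, acting freely on $V$. A generic symmetric framework $(G,p)$ is forced symmetric isostatic if and only if
\begin{enumerate}
\item $|E/\Gamma|=2|V/\Gamma|-\nu(\Gamma)$;
\item $|F|\leq2|V(F)|-\nu(\langle F\rangle)$ for every non-empty connected $F\subseteq E/\Gamma$;
\item $G$ contains no chain of even length for which $g$ is a horizontal half-turn.
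\end{enumerate}
Condition (3) can be omitted if and only if $\Gamma$ has no subgroup of the form \eqref{eq:klein}.
\end{cor}

\begin{proof}
Let $\rho=1$. If a coefficient in \eqref{eq:row} vanishes, then so does the corresponding form $A_e$ or $B_e$. Hence the preimage of a connected set $F$ has $r_1=2|V(F)|-\nu(\langle F\rangle)$, and $1$-sparsity is (2). The trivial motions in $U_1$ form a space of dimension $\nu(\Gamma)$, which gives (1). A chain is singular exactly when its length is even. A singular pair of loops violates (2), and so does a chain in which $g$ is an axial rotation. The characterisation now follows from Theorem~\ref{thm:block}.

For a chain as in (3), the group $\langle\tau,g\rangle$ has the form \eqref{eq:klein}. Conversely, any such subgroup gives a chain of length two, and this chain satisfies (1) and (2).
\end{proof}

For the group generated by a horizontal half-turn, this is the conjecture of \cite{NS}. A chain of length two is an orbit of copies of $K_{4,4}$, the cylindrical analogue of Bottema's mechanism.

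\begin{cor}\label{cor:abelian}
In the setting of Theorem~\ref{thm:block}, let $\Gamma$ be abelian. Then $(G,p)$ is infinitesimally rigid if and only if, for every character $\rho$, there is an invariant spanning subgraph with
\[
\dim U_\rho-|\{j:\chi_j=\rho\}|
\]
edge orbits which is $\rho$-sparse and contains no singular chain and no singular pair of loops.
\end{cor}

\begin{proof}
The kernel of the rigidity matrix is the direct sum of the kernels of the matrices $O_\rho(G,p)$. The displayed number is the codimension of the trivial motions in $U_\rho$.
\end{proof}

For example, let $\Gamma$ be generated by a horizontal half-turn acting freely on $V$. Then $(G,p)$ is infinitesimally rigid if and only if $G/\Gamma$ contains two edge-disjoint spanning trees and also a spanning subgraph satisfying (1) and (2) of Corollary~\ref{cor:forced}.

\section{Concluding remarks}

Theorem~\ref{thm:iso} completes the description of symmetric isostatic graphs on the cylinder. For infinitesimal rigidity, two cases are not covered here. One is that of vertices on a vertical mirror or on the axis of a horizontal half-turn. The other is that of non-abelian groups, which have two-dimensional irreducible representations. The blocks of these representations behave quite differently from those in Theorem~\ref{thm:block}, since they can encode arbitrary linear systems.

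Let $\Gamma=C_{3v}$ be generated by an axial rotation $r$ of order three and a vertical reflection $\sigma$, and let $\rho$ be its irreducible representation on $\R^2$. The kernel of the corresponding block consists of the pairs $a,b:V\to\R^2$ that are killed by \eqref{eq:row} and satisfy $a_{\gamma v}=\chi_1(\gamma)\rho(\gamma)a_v$ and $b_{\gamma v}=\rho(\gamma)b_v$.

\begin{prop}
For any system of $N$ equations of the form $x_i+x_j+x_k=0$, with repeated indices allowed, there is a graph with a free $C_{3v}$-action and $O(N)$ vertices for which the generic kernel of this block is isomorphic to the solution space.
\end{prop}

\begin{proof}
Let $n$ span the fixed line of $\rho(\sigma)$. For each equation take a free orbit $\Gamma v$ and the orbit of the edge $v(rv)$. This forces $a_v=0$ and leaves $b_v$ arbitrary. The numbers $\langle b_{r^iv},n\rangle$, $i=0,1,2$, determine $b_v$ and are subject only to having sum zero. Let them represent the three terms of the equation.

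For consecutive occurrences of a variable, represented at vertices $w$ and $w'$, add a free orbit $\Gamma u$ and the orbits of $uw$, $uw'$ and $u(\sigma u)$. The first two edges have distinct non-zero slopes $m,m'$. They determine $a_u$ and $b_u$, with $(1/m-1/m')a_u=b_w-b_{w'}$. The third edge says that $\langle a_u,n\rangle=0$. So together they impose exactly the equation $\langle b_w,n\rangle=\langle b_{w'},n\rangle$.
\end{proof}

Every homogeneous integer linear system can be put in this form using auxiliary variables. A sparsity count for the rank of such a block therefore seems unlikely. A count for infinitesimal rigidity under non-abelian groups may still exist, because the one-dimensional blocks must then be rigid as well.

\end{document}
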